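\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1.25in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vC}{\mathcal{C}}
\newcommand{\vG}{\mathcal{G}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\SMod}{\operatorname{SMod}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\p}[1]{\smallskip\noindent {\bf #1.}}

\theoremstyle{definition}
\newtheorem*{ques}{Question}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The Symmetric Mapping Class Group of Irregular Covers of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric mapping class group of a branched cover consists of the mapping classes that are lifts from the base. By theorems of Hilden and of Berstein and Edmonds, it is the whole mapping class group when the cover is a simple cover of the sphere of degree at least three. We compute it for a large class of covers that are not simple. The covers have alternating or symmetric monodromy group, many branch points, and enough unramified points over them. The symmetric mapping class group is then the whole mapping class group if some ramification index is even, and the stabilizer of a spin structure if all are odd. If one fiber is allowed to be arbitrary, it is still of finite index. As an application we extend the Hilden--Montesinos theorem: every closed oriented 3-manifold is a branched cover of the 3-sphere with any prescribed ramification type from our class.
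\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p:\Sigma_g\to\Sigma_0$ be a branched cover of degree $d$ of the sphere by a closed connected oriented surface, and let $\vB\subset\Sigma_0$ be its set of branch points. The mapping classes of $(\Sigma_0,\vB)$ that lift form the \emph{liftable mapping class group} $\LMod_p(\Sigma_0,\vB)$. Their lifts form the \emph{symmetric mapping class group} $\SMod_p(\Sigma_g)<\Mod(\Sigma_g)$. This is the monodromy group of the Hurwitz space of $p$, and the problem of describing it goes back to Birman and Hilden \cite{BH}; see \cite{MW} for a survey.

\p{Fully ramified covers} Suppose that $g\ge2$ and that no branch point has an unramified preimage, as happens for regular covers. Then $\SMod_p(\Sigma_g)$ is a finite extension of $\LMod_p(\Sigma_0,\vB)$ \cite{BH,Win}. Ghaswala and Winarski \cite{GW} found a presentation of the latter group for the balanced superelliptic covers. They proposed to study both groups for general covers, and they asked for the image of the symmetric mapping class group in $\Sp(2g,\ZZ)$. For cyclic covers that image is studied in \cite{McM,Ven,MN}. For general Galois covers with many branch points, Landesman, Litt and Sawin conjectured that its Zariski closure is as large as possible \cite{LLS}.

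\p{Simple covers} At the other extreme are the simple covers, whose local monodromies are transpositions. Hilden \cite{Hil} for $d=3$, and Berstein and Edmonds \cite{BE} for $d\geq 3$, proved that $\SMod_p(\Sigma_g)=\Mod(\Sigma_g)$; see also Birman and Wajnryb \cite{BW}. The mechanism is that certain half-twists lift to single Dehn twists. For other ramification types the corresponding lifts are products of several twists.

The conclusion can also fail. If all ramification indices are odd, then $p$ determines a spin structure on $\Sigma_g$ \cite{Ser}, and every lift preserves it. Some Hurwitz spaces of such covers dominate the moduli space of curves \cite{MV}, which forces $\SMod_p(\Sigma_g)$ to have finite index. However, this requires the degree to grow with the genus.

\p{Light ramification types} A \emph{ramification type} is a nontrivial conjugacy class $C\subset S_d$. Suppose that its elements have $f$ fixed points and nontrivial cycles of lengths $m_1\ge\dots\ge m_k$, and put $m_2=0$ if $k=1$. We call $C$ \emph{light} if
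\[
f\ \ge\ m_1+m_2-1 .
\]
For example, $m$-cycles are light when $d\ge 2m-1$. If all cycles have length at most $m$, then $2m-1$ fixed points suffice, however large $d$ is. Write $\ord(C)$ for the order of the elements of $C$, and put
\[
N(C)=(2d+41)\,|C|\,\ord(C).
\]

\p{Goals} Our goal is to identify $\SMod_p(\Sigma_g)$ itself, and not only its action on homology, when a light type occurs many times. The degree is fixed and the genus is unbounded, so the Hurwitz spaces are far from dominating the moduli space.

\subsection{Results}
We say that $p$ is \emph{large} if $d\ge6$, its monodromy group is $A_d$ or $S_d$, and there is a light type $C$ that occurs at $N(C)$ or more branch points. The other branch points may have any types.

\begin{thm}\label{main}
Let $p:\Sigma_g\to\Sigma_0$ be a large cover in which every branch point has an unramified preimage.
\begin{enumerate}
\item If some ramification index is even, then $\SMod_p(\Sigma_g)=\Mod(\Sigma_g)$.
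\item If all ramification indices are odd, then $\SMod_p(\Sigma_g)$ is the stabilizer in $\Mod(\Sigma_g)$ of the spin structure determined by $p$.
\end{enumerate}
\end{thm}

In particular, in each degree $d\geq 6$ the theorem applies to all but finitely many covers with monodromy group $A_d$ or $S_d$ whose ramification types are all light.

We can also allow one fiber to be arbitrary. Write $\Sigma_0=\CC\cup\{\infty\}$. If one branch point has no unramified preimage, place it at $\infty$; otherwise choose $\infty\notin\vB$. Let $r$ be the greatest common divisor of the orders of the zeros and poles of $dp$. Then $dp$ defines an $r$-spin structure $\phi$, whose stabilizer $\Mod(\Sigma_g)[\phi]$ has finite index in $\Mod(\Sigma_g)$ (see Section \ref{winding}).

\begin{thm}\label{general}
Let $p$ be a large cover in which at most one branch point has no unramified preimage. Then $\SMod_p(\Sigma_g)$ is a normal subgroup of $\Mod(\Sigma_g)[\phi]$ with finite cyclic quotient. In particular it has finite index in $\Mod(\Sigma_g)$. If $r\le2$, the quotient is trivial.
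\end{thm}

Unramified points are necessary. If a cover of degree $d\geq 6$ is fully ramified over $n\ge5$ points, then $\SMod_p(\Sigma_g)$ has virtual cohomological dimension $n-3$. The Riemann--Hurwitz formula gives $n-3<4g-5$, so the index is infinite.

\subsection{Applications and future work}
For the covers of Theorem \ref{main} we obtain the exact image in $\Sp(2g,\ZZ)$. It is the whole group in case (1), and the stabilizer of a quadratic form modulo $2$ in case (2). In case (1), every connected finite \'etale cover of the moduli stack of curves remains connected when pulled back to the Hurwitz space of $p$.

\p{Three-manifolds} Hilden \cite{Hil} and Montesinos \cite{Mon} proved that every closed oriented 3-manifold is a simple branched cover of $S^3$. The same holds for every light type.

\begin{cor}\label{three}
Let $d\ge6$ and let $C\subset S_d$ be a light type. Every closed connected oriented 3-manifold is a $d$-fold cover of $S^3$ branched along a link, with the monodromy of every meridian in $C$.
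\end{cor}

\p{What remains} Our methods need unramified points, so they say nothing about the arithmeticity question for cyclic covers raised in \cite{McM,GW}. We also do not know whether lightness is needed.

\begin{ques}
Does $\SMod_p(\Sigma_g)$ have finite index whenever the monodromy group contains $A_d$ and sufficiently many branch points have an unramified preimage?
\end{ques}

\p{Outline of paper} Section \ref{prelim} recalls a generation theorem of Calderon and Salter and computes the lift of a half-twist. Section \ref{covers} puts the cover in a normal form. In Section \ref{diff} we show that an iterated commutator of lifted half-twists is a difference $T_aT_b^{-1}$ of two Dehn twists, and we deduce that $\SMod_p(\Sigma_g)$ contains many such differences. The model for this step is the classical fact that two permutations whose supports share one point have a 3-cycle as their commutator. In Section \ref{filling} we assemble the surface from the curves obtained, following the vanishing cycle method of Salter \cite{Sal}. Section \ref{proofs} contains the proofs of the results above.

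\section{Preliminary definitions and lemmas}\label{prelim}

Maps are composed from right to left. Dehn twists and half-twists turn right. If curves $a$ and $b$ meet once, the braid relation gives
\begin{equation}\label{braid}
T_aT_bT_a^{-1}=T_b^{-1}T_aT_b .
\end{equation}

\subsection{Differences of Dehn twists}

\begin{lem}\label{normal}
Let $\vC$ be a set of simple closed curves in which any two are joined by a sequence of curves of $\vC$ with consecutive terms disjoint. Then $H=\langle T_aT_b^{-1}: a,b\in\vC\rangle$ is a normal subgroup of $\langle T_c:c\in\vC\rangle$, and the quotient is generated by any one $T_c$.
\end{lem}

\begin{proof}
Telescoping along such sequences shows that $H$ is generated by the elements $h=T_aT_b^{-1}$ with $a,b$ disjoint. It also shows that $T_c^{-1}T_a\in H$ for all $a,c\in\vC$. So $T_c^{\pm1}=h'T_a^{\pm1}$ for some $h'\in H$. Since $T_a$ commutes with $h$, we get $T_c^{\pm1}hT_c^{\mp1}=h'hh'^{-1}\in H$. The last assertion is clear.
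\end{proof}

\subsection{Winding numbers}\label{winding}
Let $P\subset\Sigma_g$ be the union of the ramification points and $p^{-1}(\infty)$. Let $\Sigma^\circ$ be the complement of small open disks around the points of $P$. Note that unramified preimages of finite branch points are not removed. The standard framing of $\CC$ pulls back to a framing of $\Sigma^\circ$. The winding number $w(c)$ of an oriented curve $c\subset\Sigma^\circ$ is the turning number of the immersed plane curve $p(c)$.

Let $z\in P$ have local degree $e$. Pushing $c$ across $z$ changes $w(c)$ by $\pm(e-1)$ if $p(z)\ne\infty$, and by $\pm(e+1)$ if $p(z)=\infty$. The sign depends on the side from which $c$ reaches $z$. The integer $r$ is the greatest common divisor of these numbers. So $\phi=w\bmod r$ is a function on isotopy classes of oriented simple closed curves in $\Sigma_g$. This is the $r$-spin structure of $p$. For $r=2$, the function $q=\phi+1$ extends to a quadratic form on $H_1(\Sigma_g;\ZZ/2\ZZ)$ \cite{Joh}.

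\begin{lem}\label{upper}
If at most one branch point has no unramified preimage, then $\SMod_p(\Sigma_g)<\Mod(\Sigma_g)[\phi]$.
\end{lem}

\begin{proof}
A liftable homeomorphism preserves ramification types, so it fixes $\infty$ if $\infty\in\vB$. Otherwise it can be isotoped relative to $\vB$ to fix $\infty$. We may assume it is smooth, and an orientation preserving diffeomorphism of $\CC$ preserves turning numbers.
\end{proof}

A nonseparating curve in a framed surface is \emph{admissible} if its winding number is zero. An \emph{assemblage} for a compact surface $\Sigma$ with boundary is a sequence of simple closed curves $c_1,\dots,c_n$ with the following properties, for some $h\le n$.
\begin{itemize}
\item The curves $c_1,\dots,c_h$ pairwise meet at most once, their intersection graph is a tree containing the $E_6$ diagram, and their regular neighborhood $Y_h$ has genus at least $5$.
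\item For $j>h$, the curve $c_j$ meets $Y_{j-1}$ in a single nonseparating arc, and $Y_j$ is a regular neighborhood of $Y_{j-1}\cup c_j$.
\item The surface $Y_n$ is isotopic to $\Sigma$.
\end{itemize}
This is a special case of an assemblage of type $E$ in the sense of \cite{CS2}.

\begin{thm}[Calderon--Salter]\label{CS}\
\begin{enumerate}
\item \textup{\cite[Theorem B]{CS2}} The twists about an assemblage of admissible curves for a framed surface generate the stabilizer of the framing. In particular, the group they generate contains the twist about every admissible curve.
\item \textup{\cite{CS1}} For $g\ge5$, the stabilizer of an $r$-spin structure $\phi$ on $\Sigma_g$ is generated by the twists about the nonseparating curves $c$ with $\phi(c)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{closed}
The twists about an assemblage of admissible curves for $\Sigma^\circ$ generate $\Mod(\Sigma_g)[\phi]$.
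\end{cor}

\begin{proof}
These twists preserve $\phi$. Conversely, let $c$ be nonseparating with $\phi(c)=0$. Each point of $P$ can be reached from either side of $c$. By pushing $c$ repeatedly across points of $P$, we can therefore change $w(c)$ by any multiple of $r$. So $c$ is isotopic in $\Sigma_g$ to an admissible curve of $\Sigma^\circ$. Now apply both parts of Theorem \ref{CS}.
\end{proof}

\subsection{Lifting half-twists}\label{half}
Let $\alpha\subset\CC$ be an embedded arc that joins two branch points and whose interior misses $\vB$. Number the sheets of $p$ along the interior of $\alpha$. We call $\alpha$ \emph{matched}, with \emph{label} $x\in S_d$, if the counterclockwise loops around its two endpoints both have monodromy $x$.

Let $D_\alpha$ be a thin disk around a matched arc $\alpha$. The half-twist about $\alpha$ preserves the monodromy of $D_\alpha$. It therefore has a lift $F_\alpha\in\SMod_p(\Sigma_g)$ that is the identity outside $p^{-1}(D_\alpha)$. The components of $p^{-1}(D_\alpha)$ that correspond to fixed points of $x$ are disks. So, up to isotopy, $F_\alpha$ is supported on the union $A_\alpha$ of the other components.

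Consider a figure eight in $D_\alpha$ that runs counterclockwise around one endpoint and clockwise around the other. For each sheet $s$ with $x(s)\neq s$, it has a closed lift $a(\alpha,s)$ that starts in sheet $s$, passes to sheet $x(s)$, and returns to sheet $s$. This lift is simple, because it passes over the double point in two different sheets. Its winding number is zero. We call $s$ and $x(s)$ the \emph{sheets} of this curve.

Let $\delta$ be a properly embedded arc in $D_\alpha$ that crosses $\alpha$ once, and let $\delta_s$ be its lift in sheet $s$.

\begin{lem}\label{lift}
Let $x(s)\ne s$, and put $a=a(\alpha,s)$ and $a'=a(\alpha,x^{-1}(s))$. Each of $a$ and $a'$ meets $\delta_s$ once. Up to isotopy relative to endpoints,
\[
F_\alpha(\delta_s)=T_a(\delta_s)\qquad\text{and}\qquad F_\alpha^{-1}(\delta_s)=T_{a'}^{-1}(\delta_s).
\]
\end{lem}

\begin{proof}
Draw $\alpha$ horizontally and $\delta$ vertically, oriented upward, with both passing through the double point of the figure eight. The figure eight meets $\delta$ only at that point, which gives the first assertion.

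The image of $\delta$ under the half-twist is homotopic to $\delta$ with a loop inserted at this point. The loop runs counterclockwise around the right endpoint and then clockwise around the left endpoint. Its lift from sheet $s$ is $a$, traversed so that it leaves $\delta_s$ to the right. Inserting this lift in $\delta_s$ gives $T_a(\delta_s)$.

For the inverse half-twist, the loop runs clockwise around the left endpoint and then counterclockwise around the right endpoint. Its lift from sheet $s$ is $a'$, and it leaves $\delta_s$ to the left.
\end{proof}

In fact $F_\alpha$ is a product of chain twists \cite{GM}, but Lemma \ref{lift} is all we need. We say that a curve $b$ \emph{crosses $\alpha$ in sheet $s$} if $b\cap A_\alpha$ is a single arc $\delta_s$. The main example is a curve $b=a(\beta,t)$, where $\beta$ is a matched arc that crosses $\alpha$ once, and where, at the crossing, $x$ moves one sheet $s$ of $b$ and fixes the other.

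\begin{lem}\label{commutator}
Suppose that $b$ crosses $\alpha$ in sheet $s$ and that $c$ is disjoint from $A_\alpha$. Let $a,a'$ be as in Lemma \ref{lift}, and write $F=F_\alpha$.
\begin{enumerate}
\item If $E=T_bT_c^{-1}$, then $FEF^{-1}E^{-1}=T_b^{-1}T_a$.
\item If $E=T_c^{-1}T_b$, then $E^{-1}F^{-1}EF=T_{a'}T_b^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lift} we have $F(b)=T_a(b)$ and $F^{-1}(b)=T_{a'}^{-1}(b)$. Also $F(c)=c$. So the first commutator is $T_aT_bT_a^{-1}T_b^{-1}$, and the second is $T_b^{-1}T_{a'}^{-1}T_bT_{a'}$. Apply (\ref{braid}).
\end{proof}

\section{The covers}\label{covers}

From now on $p$ satisfies the hypotheses of Theorem \ref{general}, and $C$ is a light type that occurs at least $N(C)$ times. Write $\Gamma=\SMod_p(\Sigma_g)$ and $M=2d+40$. Since $d\ge6$ and $C$ is light, we have $f\ge2$. So $C$ is a single conjugacy class of the monodromy group $G$.

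\subsection{A normal form}
Place the finite branch points on the unit circle, and number the sheets over the open unit disk. Let $x_i$ be the monodromy of the counterclockwise loop around the branch point $i$. We call $x_i$ the \emph{label} of $i$. Every label has a fixed point.

\begin{lem}\label{hubs}
After a change of coordinates on $\CC$, the circle contains disjoint arcs $H_1,\dots,H_M$, in counterclockwise order, such that the labels occurring in each $H_v$ are exactly the elements of $C$.
\end{lem}

\begin{proof}
This is the standard argument of Conway and Parker; see \cite[Appendix]{FV}. Changes of coordinates realize the Hurwitz moves on the sequence of labels. Such a move exchanges two neighboring entries, keeps either one of them unchanged, and conjugates the other by that entry or its inverse. Put $o=\ord(C)$.

Suppose that a sequence generates $G$ and has more than $|C|\,o$ entries in $C$. Then some $c\in C$ occurs at least $o+1$ times. Move $o$ copies of $c$ to the front. The other entries are only conjugated by powers of $c$, and one of them is still $c$, so they generate $G$.

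The block $(c,\dots,c)$ has product $1$. It can therefore be moved past any other entry $y$ without changing anything. It can also be moved past $y$ in a way that conjugates the block by $y^{\pm1}$ and leaves $y$ unchanged. Hence we can conjugate the block by any element of $G$, and so replace $c$ by any element of $C$.

Now repeat with the remaining entries. Since $N(C)=(M+1)|C|\,o$, we can form $M|C|$ consecutive blocks with prescribed labels.
\end{proof}

We call the arcs $H_v$ \emph{hubs}, and the branch points in them \emph{hub points}. Two branch points are \emph{separated} if each of the two open arcs of the circle between them contains a whole hub. They are \emph{far apart} if each of these arcs contains a whole hub of even index.

A chord of the circle that joins two points with the same label is a matched arc. Any diagram of at most $M/2$ chords, with prescribed labels in $C$, can be realized by matched chords with endpoints in distinct hubs.

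\subsection{The graph of the cover}
Let $\vG$ be the graph whose vertices are the sheets, with an edge $(i,s)$ from $s$ to $x_i(s)$ whenever $x_i(s)\ne s$. We embed $\vG$ in $\Sigma^\circ$ by lifting the loops around the branch points. The omitted lifts bound disks around unramified points. So $\Sigma^\circ$ is a regular neighborhood of $\vG$. At each vertex, the half-edges occur in the cyclic order of their branch points.

We will use two kinds of embedded cycles in $\vG$.

\p{Chord cycles} Let $i,j$ be separated hub points with $x_i=x_j$, and let $\alpha$ be the chord joining them. Then $a(\alpha,s)$ is the cycle formed by the edges $(i,s)$ and $(j,s)$.

\p{Detour cycles} Let $i,k,j$ be pairwise separated branch points in counterclockwise order. Assume that $i$ and $j$ are hub points and that $x_j=x_kx_ix_k^{-1}$. Let $\alpha$ follow the chord from $i$ to $k$, pass around $k$ on the outside of the circle, and then follow the chord to $j$. Number the sheets along $\alpha$ so that they agree with the given numbering on the first chord. Sheet $s$ continues as sheet $x_k(s)$ on the second chord, so $\alpha$ is matched with label $x_i$.

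Let $t=x_i(s)\ne s$. Then $a(\alpha,s)$ follows the edge path $(i,s)$, $(k,t)$, $(j,x_k(s))^{-1}$, $(k,s)^{-1}$, with the edges at fixed points of $x_k$ omitted. We use it only in the following three cases.
\begin{itemize}
\item[(D1)] If $x_k$ fixes $s$ and $t$, it is the cycle formed by $(i,s)$ and $(j,s)$.
\item[(D2)] If $x_k$ fixes $s$ but not $t$, it is the triangle formed by $(i,s)$, $(k,t)$ and $(j,s)$.
\item[(D3)] If $x_k$ fixes $t$ but not $s$, it is the triangle formed by $(i,s)$, $(j,x_k(s))$ and $(k,s)$.
\end{itemize}
Chord cycles and detour cycles will be called \emph{basic}. They all have winding number zero.

\section{Differences of twists in the symmetric mapping class group}\label{diff}

Write $a\sim b$ if $T_aT_b^{-1}\in\Gamma$. This is an equivalence relation on curves. In this section we show that all basic cycles are equivalent.

\begin{lem}\label{spread}
Let $b\sim c$ be disjoint curves, and let $\alpha$ be a matched arc. If $b$ crosses $\alpha$ in sheet $s$ and $c$ is disjoint from $A_\alpha$, then $a(\alpha,s)\sim c$.
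\end{lem}

\begin{proof}
Put $a=a(\alpha,s)$. Lemma \ref{commutator}(1) gives $T_b^{-1}T_a\in\Gamma$. The twist $T_c$ commutes with $T_a$ and $T_b$, so $T_aT_c^{-1}=(T_bT_c^{-1})(T_b^{-1}T_a)\in\Gamma$.
\end{proof}

\subsection{The first differences}
The next lemma is where lightness is essential.

\begin{lem}\label{seed}
There are six equivalent chord cycles whose chords cut off pairwise disjoint closed arcs of the circle.
\end{lem}

\begin{proof}
\emph{The labels.} Partition the sheets into sets $O_1,\dots,O_k,O_*$ with
\[
|O_1|=2m_1-1,\qquad |O_i|=m_i\ \ (2\le i\le k),\qquad |O_*|=f-m_1+1 .
\]
By lightness, $|O_*|\ge m_2$. Choose two $m_1$-cycles $u,v$ on $O_1$ whose supports share exactly one sheet $s$. For $j\geq 0$, define $z_j\in C$ as follows. On $O_1$ it is $u$ if $j$ is even and $v$ if $j$ is odd. It is an $m_i$-cycle on $O_i$ for $2\le i\le k$, and it is trivial on $O_*$. There is one modification: if $2\le j\le k$, then $z_j$ is trivial on $O_j$, and its $m_j$-cycle is placed in $O_*$ instead.

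\emph{The chords.} Let $\ell$ be the even number among $k$ and $k+1$. Take the chord diagram in which $\alpha_j$ has endpoints $4j$ and $4j+6$ for $0\le j\le\ell+11$, and $\gamma$ has endpoints $4\ell-1$ and $4\ell+1$. Here the integers only record the order of the endpoints along the circle. Each $\alpha_j$ crosses $\alpha_{j+1}$, the chord $\gamma$ crosses $\alpha_\ell$, and there are no other crossings. Give $\alpha_j$ the label $z_j$ and $\gamma$ the label $z_{\ell+1}$. There are $\ell+13\le M/2$ chords, so we can realize this diagram.

Put $a_j=a(\alpha_j,z_j^{-1}(s))$ if $j$ is even and $2\le j\le\ell$, and $a_j=a(\alpha_j,s)$ otherwise. One sheet of $a_j$ is $s$, and the other is fixed by the labels of the chords that cross $\alpha_j$. So $a_j$ crosses each of those chords in sheet $s$. Write $t_j=T_{a_j}$ and $F_j=F_{\alpha_j}$.

\emph{The commutators.} Define elements of $\Gamma$ by $E_1=F_1F_0F_1^{-1}F_0^{-1}$ and, for $2\le j\le\ell$,
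\[
E_j=\begin{cases}E_{j-1}^{-1}F_j^{-1}E_{j-1}F_j& \text{if $j$ is even,}\\ F_jE_{j-1}F_j^{-1}E_{j-1}^{-1}&\text{if $j$ is odd.}\end{cases}
\]
Let $D$ be a thin disk around the tree $\alpha_0\cup\dots\cup\alpha_\ell$. Its monodromy preserves the partition. So $p^{-1}(D)$ is a disjoint union of subsurfaces indexed by $O_1,\dots,O_k,O_*$, and we can compute the $E_j$ on each of them separately.

On the part indexed by $O_*$, the class $F_0$ is trivial. On the part indexed by $O_i$ with $2\le i\le k$, the class $F_i$ is trivial. Since $\ell\geq k$, the class $E_\ell$ is trivial on all of these parts.

Now restrict to the part indexed by $O_1$. There the supports $A_{\alpha_0}$ and $A_{\alpha_1}$ meet in a single rectangle, which lies in sheet $s$. It is a neighborhood in $A_{\alpha_1}$ of an arc $\delta_s$. By Lemma \ref{lift}, the class $t_1^{-1}F_1$ is supported in $A_{\alpha_1}$ away from this rectangle, so it commutes with $F_0$. Lemma \ref{lift} also gives $F_0(a_1)=t_0(a_1)$. Therefore
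\[
E_1=t_1F_0t_1^{-1}F_0^{-1}=t_1t_0t_1^{-1}t_0^{-1}=t_0^{-1}t_1 .
\]
Applying the two parts of Lemma \ref{commutator} alternately, we find that $E_j=t_jt_{j-1}^{-1}$ for even $j$ and $E_j=t_{j-1}^{-1}t_j$ for odd $j$.

Combining the parts, we have $E_\ell=t_\ell t_{\ell-1}^{-1}$ in $\Mod(\Sigma_g)$. In particular this element lies in $\Gamma$.

\emph{The six cycles.} Put $c=a(\gamma,s)$. Apply Lemma \ref{commutator}(1) to $E_\ell$ with each of the arcs $\gamma$ and $\alpha_{\ell+1}$. This shows that $t_\ell^{-1}T_c$ and $t_\ell^{-1}t_{\ell+1}$ lie in $\Gamma$. The curves $c$ and $a_{\ell+1}$ are disjoint, so $a_{\ell+1}\sim c$. Lemma \ref{spread} now gives $a_j\sim c$ for $j=\ell+2,\dots,\ell+11$ in turn. The cycles $a_{\ell+1},a_{\ell+3},\dots,a_{\ell+11}$ are as required.
\end{proof}

We call these six cycles the \emph{markers}, and we denote their equivalence class by $\vM$. Any five branch points miss the closed arc cut off by one of the markers. The chord of that marker is then disjoint from all chords among those five points. So in the applications of Lemma \ref{spread} below, a marker is always available to serve as the curve $c$.

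\subsection{All basic cycles}
A \emph{diagonal} is a pair of hubs that are not adjacent in the cyclic order of the hubs.

\begin{lem}\label{probes}
For every diagonal and every pair of distinct sheets, $\vM$ contains a chord cycle with those sheets whose chord joins the hubs of the diagonal.
\end{lem}

\begin{proof}
The markers show that the statement holds for at least one diagonal and one pair of sheets. Suppose it holds for a diagonal $\Delta$ and a pair $\{s,t\}$. Let $\Delta'$ be a diagonal that crosses $\Delta$, and let $t'\notin\{s,t\}$. Choose $x\in C$ with $x(s)=t'$ and $x(t)=t$, and let $\alpha$ be a chord with label $x$ joining the hubs of $\Delta'$. The given cycle crosses $\alpha$ in sheet $s$. By Lemma \ref{spread}, $a(\alpha,s)\in\vM$. So the statement holds for $\Delta'$ and $\{s,t'\}$.

The crossing graph on the diagonals of an $M$-gon is connected. The graph on pairs of sheets, with two pairs adjacent when they share one sheet, is connected and contains a triangle. Hence the moves above, which take one step in each graph, reach every diagonal together with every pair.
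\end{proof}

\begin{lem}\label{basic}
Every basic cycle is admissible and lies in $\vM$.
\end{lem}

\begin{proof}
Let $a(\alpha,s)$ be a basic cycle, where $\alpha$ starts at the hub point $i$. By separation, there is a diagonal with $i$ on one side and with the other points that define $\alpha$ on the other side. Let $u$ be a fixed point of $x_i$. Lemma \ref{probes} gives a cycle $b\in\vM$ with sheets $s$ and $u$ whose chord joins the hubs of this diagonal.

That chord crosses $\alpha$ exactly once, on the part of $\alpha$ that starts at $i$. So $b$ crosses $\alpha$ in sheet $s$, and Lemma \ref{spread} gives $a(\alpha,s)\in\vM$. The curve $a(\alpha,s)$ meets $b$ once, so it is nonseparating.
\end{proof}

\section{An assemblage of basic cycles}\label{filling}

\begin{lem}\label{assemblage}
The surface $\Sigma^\circ$ has an assemblage of basic cycles.
\end{lem}

\begin{proof}
We build an increasing sequence of connected subgraphs of $\vG$. Their regular neighborhoods will be the surfaces $Y_j$. After the first step, each new cycle either has exactly one new edge, or consists of two new edges through one new vertex. So it meets the previous surface in a single arc. We check that the arc is nonseparating by finding a cycle of the previous subgraph that crosses it exactly once. Edges that are already in the subgraph are skipped.

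For each sheet $u\ne1$, choose $y_u\in C$ such that $y_u(1)=u$ and such that the sheet $1$ lies in a cycle of $y_u$ of length $m_1$. A \emph{$u$-spoke} is an edge $(i,1)$, where $i$ is a hub point with label $y_u$.

\p{Step 1: the tree} Choose a $2$-spoke in each even hub. For $v=2,4,\dots,M-2$, let $b_v$ be the chord cycle formed by the spokes in $H_v$ and $H_{v+2}$. These spokes have the same cyclic order at their two ends. So consecutive cycles $b_v$ meet once and the others are disjoint. They form a chain of length at least $19$.

Add the chord cycle formed by a $3$-spoke in $H_1$ and a $3$-spoke in $H_7$. It meets $b_6$ once and misses the other $b_v$. The intersection graph is now a tree containing $E_6$, and the regular neighborhood of the curves has genus at least $5$. These curves form a basis of the first homology of the subgraph made of their edges. So their regular neighborhood is isotopic to that of the subgraph.

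\p{Step 2: the spokes} For each $u\ge4$, add the chord cycle formed by $u$-spokes in $H_1$ and $H_7$. It has one new vertex, and it crosses $b_6$ once.

Next, for each $u\ge3$, add a $u$-spoke in every even hub. To do so, use the chord cycle formed by the new spoke and the $u$-spoke in $H_1$ or in $H_7$, choosing one that is far from it. Two $2$-spokes, one in each of the arcs between these two branch points, form a cycle that crosses the new cycle exactly once, at the vertex $1$.

From now on, the branch points that define each new cycle will be pairwise far apart. The check is then automatic. If the new cycle misses the vertex $1$, let $u$ be one of its vertices. If it passes through the vertex $1$, let $u$ be a sheet that it misses. In both cases, two $u$-spokes in suitable even hubs form a cycle that has only one vertex in common with the new cycle, and that crosses it there.

\p{Step 3: parallel edges} A \emph{long pair from $s$ to $t$} is a pair $(x,s)$ with $x\in C$ and $x(s)=t$, such that $s$ lies in a cycle of $x$ of length $m_1$. It is \emph{present} if the subgraph contains the edge $(i,s)$ for every hub point $i$ with label $x$. If the subgraph contains one of these edges, we can add all the others with chord cycles.

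We claim that if one long pair from $s$ to $t$ is present, then all of them can be made present. Let $(x,s)$ be present, and let $y\in C$ fix $s$ and $t$. Such elements exist since $f\geq 2$. A cycle of type (D1), with $k$ a hub point of label $y$, adds an edge of the pair $(yxy^{-1},s)$.

These elements $y$ form a nontrivial conjugacy class in the symmetric group on the other $d-2$ sheets. They generate a group containing the alternating group. Indeed, the only possible exception is the class of double transpositions with $d=6$, which is not light. The alternating group on these sheets is transitive on the long pairs from $s$ to $t$, because $x$ commutes with a transposition of two of its fixed points. This proves the claim.

Applying the claim to the spokes, we make every long pair starting at $1$ present.

\p{Step 4: branch points that fix the sheet $1$} Let $k$ be a branch point with $x_k(1)=1$, and let $(k,t)$ be an edge. Choose a long pair $(x,1)$ from $1$ to $t$. Then $(x_kxx_k^{-1},1)$ is a long pair from $1$ to $x_k(t)$, and both pairs are present. So a triangle of type (D2) adds $(k,t)$. We add all such edges.

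For distinct sheets $t,t'\ne1$, there is a long pair $(y,t)$ from $t$ to $t'$ with $y(1)=1$. It is now present. By Step 3, we can make every long pair that ends at a sheet other than $1$ present.

\p{Step 5: the remaining branch points} Any other finite branch point $k$ has a label that fixes some sheet $t\ne1$. Let $(k,s)$ be an edge, and choose a long pair $(x,s)$ from $s$ to $t$. Then $(x_kxx_k^{-1},x_k(s))$ is a long pair that also ends at $t$. Both pairs are present, so a triangle of type (D3) adds $(k,s)$.

In Steps 3--5 the hub points $i$ and $j$ of a detour cycle can always be chosen far from $k$ and from each other, because every hub contains every label in $C$. The subgraph is now all of $\vG$, which completes the proof.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\vC$ consist of the curves of Lemma \ref{assemblage} and the six markers. They are all admissible, so by Corollary \ref{closed} their twists generate $\Mod(\Sigma_g)[\phi]$. The markers are pairwise disjoint, and every curve of $\vC$ is disjoint from some marker. So Lemma \ref{normal} applies to $\vC$.

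By Lemma \ref{basic}, $\Gamma$ contains all differences $T_aT_b^{-1}$ with $a,b\in\vC$. By Lemma \ref{upper}, $\Gamma<\Mod(\Sigma_g)[\phi]$. Therefore $\Gamma$ is normal in $\Mod(\Sigma_g)[\phi]$, and the quotient $Q$ is cyclic. It is generated by the common image $\tau$ of the twists $T_c$ with $c\in\vC$.

In genus at least $3$, a Dehn twist that lies in a finite index subgroup of the mapping class group has finite order in the abelianization of that subgroup \cite{Put}. So $Q$ is finite. If $r=1$, then $Q$ is trivial because $\Mod(\Sigma_g)$ is perfect.

Suppose that $r=2$. We first show that $\tau^4=1$. Let $c_1,\dots,c_{10}$ be the first ten curves of the chain in Step 1 of Lemma \ref{assemblage}. For $n=5$ and $n=9$, the chain relation \cite[Section 4.4]{FM} reads
\[
(T_{c_1}\cdots T_{c_n})^{n+1}=T_{e_1}T_{e_2},
\]
where $e_1,e_2$ bound a regular neighborhood of $c_1\cup\dots\cup c_n$. Each $e_i$ is homologous modulo $2$ to $c_1+c_3+\dots+c_n$. This is a sum of an odd number of disjoint curves with $q=1$, so $q(e_i)=1$ and $T_{e_i}$ preserves $\phi$. Each $e_i$ meets $c_{n+1}$ once, so $T_{e_i}$ maps to $\tau$ by (\ref{braid}). Hence $\tau^{30}=\tau^2$ and $\tau^{90}=\tau^2$, which gives $\tau^4=1$.

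Consider the Dickson invariant of the action on $H_1(\Sigma_g;\ZZ/2\ZZ)$. It is a homomorphism $\Mod(\Sigma_g)[\phi]\to\ZZ/2\ZZ$ that sends each twist about a curve with $q=1$ to $1$. If $Q$ were nontrivial, it would surject onto $\ZZ/2\ZZ$. The resulting homomorphism would agree with the Dickson invariant on generators, so the Dickson invariant would vanish on $\Gamma$. We show that it does not.

Every 3-cycle is a product of two elements of $C$. Indeed, if $x\in C$ and the transposition $\theta$ exchanges a sheet moved by $x$ with a sheet fixed by $x$, then $x\cdot\theta x^{-1}\theta$ is a 3-cycle. Since $d\ge6$, there is a permutation consisting of one 4-cycle and one 2-cycle. It is a product of three 3-cycles, and hence of six elements of $C$. So there is a simple closed curve $\gamma\subset\CC$, enclosing six hub points, with this monodromy.

The class $T_\gamma^4$ lifts to the product of the twists $T_{\gamma'}^{4/\deg\gamma'}$ over the components $\gamma'$ of $p^{-1}(\gamma)$. All exponents are even, except for the exponent $1$ on the component of degree $4$. That component has winding number $\pm4$, so it has $q=1$. Thus this element of $\Gamma$ has Dickson invariant $1$, and $Q$ is trivial.
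\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\infty\notin\vB$, so all poles of $dp$ have order $2$. Hence $r=1$ if some ramification index is even, and $r=2$ otherwise. Apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Choose $x_1,\dots,x_n\in C$, with $2n\geq N(C)$, so that every element of $C$ occurs. Let $V\to B^3$ be the cover of the ball branched along $n$ trivial arcs, with monodromy $x_1,\dots,x_n$. The disks that separate the arcs lift to disks that cut $V$ into balls, so $V$ is a handlebody. The boundary cover $p:\Sigma_g\to\Sigma_0$ satisfies the hypotheses of Theorem \ref{main}, and $g$ grows without bound with $n$.

Let $Y$ be a closed connected oriented 3-manifold. For large $n$ it has a Heegaard splitting $Y=V\cup_\psi\overline V$ with $\psi\in\Mod(\Sigma_g)$. We claim that we can take $\psi\in\SMod_p(\Sigma_g)$. In case (1) of Theorem \ref{main} there is nothing to prove.

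In case (2), let $L$ be the kernel of $H_1(\Sigma_g;\ZZ/2\ZZ)\to H_1(V;\ZZ/2\ZZ)$. The boundaries of the lifted disks span $L$. They are disjoint and have winding number $\pm1$, so $q$ vanishes on $L$. Every orientable 3-manifold is spin. A spin structure on $Y$ gives two quadratic forms that vanish on $L$ and that correspond to each other under $\psi$. Twists about meridians of $V$ extend over $V$, and the group they generate acts transitively on the quadratic forms that vanish on $L$. After composing $\psi$ on both sides with such twists, we may assume that both forms are $q$. This does not change $Y$. Then $\psi$ preserves $q$, and the claim follows from Theorem \ref{main}.

So $\psi$ is the lift of a homeomorphism of $(\Sigma_0,\vB)$. Gluing two copies of $B^3$ by this homeomorphism gives $S^3$, and the arcs join to form a link. The two covers glue to the required cover $Y\to S^3$.
\end{proof}

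\begin{thebibliography}{99}

\bibitem{BE} I. Berstein and A. L. Edmonds, \emph{On the construction of branched coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc. 247 (1979), 87--124.

\bibitem{BH} J. S. Birman and H. M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973), 424--439.

\bibitem{BW} J. S. Birman and B. Wajnryb, \emph{3-fold branched coverings and the mapping class group of a surface}, Lecture Notes in Math. 1167, Springer, 1985, 24--46.

\bibitem{CS1} A. Calderon and N. Salter, \emph{Higher spin mapping class groups and Teichm\"uller monodromy}, Adv. Math. 389 (2021).

\bibitem{CS2} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023), 4719--4790.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

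\bibitem{FV} M. D. Fried and H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem{GM} T. Ghaswala and A. McLeay, \emph{Mapping class groups of covers with boundary and braid group embeddings}, arXiv:1804.10609.

\bibitem{GW} T. Ghaswala and R. R. Winarski, \emph{The liftable mapping class group of balanced superelliptic covers}, arXiv:1604.03908.

\bibitem{Hil} H. M. Hilden, \emph{Three-fold branched coverings of $S^3$}, Amer. J. Math. 98 (1976), 989--997.

\bibitem{Joh} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{LLS} A. Landesman, D. Litt and W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.

\bibitem{MV} K. Magaard and H. V\"olklein, \emph{The monodromy group of a function on a general curve}, Israel J. Math. 141 (2004), 355--368.

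\bibitem{MW} D. Margalit and R. R. Winarski, \emph{The Birman--Hilden theory}, arXiv:1703.03448.

\bibitem{McM} C. T. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. 355 (2013), 893--946.

\bibitem{MN} G. Menet and D.-M. Nguyen, \emph{Representations of braid groups via cyclic covers of the sphere: Zariski closure and arithmeticity}, arXiv:2310.10401.

\bibitem{Mon} J. M. Montesinos, \emph{Three-manifolds as 3-fold branched covers of $S^3$}, Quart. J. Math. Oxford 27 (1976), 85--94.

\bibitem{Put} A. Putman, \emph{A note on the abelianizations of finite-index subgroups of the mapping class group}, Proc. Amer. Math. Soc. 138 (2010), 753--758.

\bibitem{Sal} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. 216 (2019), 153--213.

\bibitem{Ser} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris 311 (1990), 547--552.

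\bibitem{Ven} T. N. Venkataramana, \emph{Monodromy of cyclic coverings of the projective line}, Invent. Math. 197 (2014), 1--45.

\bibitem{Win} R. R. Winarski, \emph{Symmetry, isotopy, and irregular covers}, arXiv:1309.3650.

\end{thebibliography}

\end{document}
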